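\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[letterpaper, margin = 1 in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Stability and Saturation of Nuclear Matter\\ in the Quantized Nonlinear Meson Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove stability of matter for non-relativistic fermions with a Yukawa coupling to a self-interacting $\lambda\phi^4$ quantum field. No repulsion between the particles is assumed. In $2+1$ dimensions the result holds without ultraviolet or volume cutoffs, at every coupling and in every phase of the $\Phi^4_3$ theory. In $3+1$ dimensions it holds uniformly for all ultraviolet cutoffs up to $e^{c/\lambda}$. As $\lambda\to0$ we determine the energy per particle to leading order, in $3+1$ dimensions for cutoffs up to $\exp o(\lambda^{-2/3})$. It is given by the classical theory that Schiff proposed in 1951 to explain nuclear saturation. For $N$ bosons coupled to $\Phi^4_3$ we prove, at every coupling, that the energy is asymptotic to $-Ag^2\lambda^{-1/2}N^{3/2}$, and we identify $A$. The proofs rest on two-sided estimates for the functional integral of the field with a source.
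\end{abstract}

\section{Introduction}
This article concerns the ground state energy, as a function of $N$, of $N$ non-relativistic nucleons coupled to a quantized meson field whose quanta interact with one another. Formally the Hamiltonian is
\begin{equation}\label{formal}
H_N=-\frac12\sum_{i=1}^N\Delta_i-g\sum_{i=1}^N\phi(x_i)+\int_{\R^d}\Big(\frac12\pi^2+\frac12|\nabla\phi|^2+\frac{m^2}2\phi^2+\frac\lambda4\phi^4\Big)dx ,
\end{equation}
with the vacuum energy subtracted. For $\lambda=0$ this is Nelson's model \cite{N}. The force between the nucleons is then purely attractive, and in three space dimensions matter collapses. We show that the quartic term makes fermionic matter stable.

Bley and Thomas \cite{BT} estimated the functional integrals of the Nelson and polaron models by a martingale argument, and named stability as a function of the particle number as an intended application. For the renormalized Nelson model, Bley \cite{B} then obtained a lower bound of order $-N^3$ up to logarithms, and Matte and M{\o}ller \cite{MM} showed that $-N^3$ is the true order without Fermi statistics. A two-dimensional relativistic variant is treated in \cite{HM}. Bounds linear in $N$ are known for polarons when a Coulomb repulsion outweighs the attraction \cite{FLST}, and for matter in a cutoff radiation field \cite{FFG}. In all of these works the field by itself is free.

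In 1951 Schiff \cite{S} proposed that the self-interaction of the mesons is what makes nuclear forces saturate, that is, makes the energy and the volume of a nucleus proportional to $N$. In its simplest form, his argument treats the field as a classical constant $M$ and the nucleons as a Fermi gas of density $\rho$. With unit meson mass, the energy per nucleon is then
\begin{equation}\label{schiff}
\inf_{\rho>0,\ M\ge0}\Big\{\kappa\rho^{2/d}-gM+\frac1\rho\Big(\frac{M^2}2+\frac{\lambda M^4}4\Big)\Big\},
\end{equation}
where $\kappa$ is the Thomas--Fermi constant. For $\lambda>0$ the optimal field grows like $\rho^{1/3}$ instead of $\rho$, so the Fermi pressure wins at high density.

Quantization removes the basis of this argument. The bare mass $m^2$ tends to $-\infty$ as the cutoff is removed, so the positivity of the quartic term gives no uniform bound. The usual tools for $\lambda=0$ are also lost. The field Hamiltonian is no longer quadratic in creation and annihilation operators, and integrating out the field leaves many-body interactions of all orders between the particle paths. We know of no earlier proof that Schiff's mechanism survives.

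Our strategy has two parts. The first is to estimate the moment-generating functional $E[e^{\phi(f)}]$ of the Euclidean field from both sides. The main step is to show that the response $M$ to a constant source $h$ obeys a classical cubic equation, with renormalized mass, up to a small relative error that is uniform in $h$. The second part is to divide space into cubes adapted to the positions of the nucleons. A nucleon feels the average of the field over its cube, which the first part controls, and a fluctuation. The fluctuations cost only a self-energy per nucleon and an arbitrarily small fraction of the kinetic and field energies. This is why the method gives sharp constants.

Section 2 defines the models and states three theorems. Section 3 draws some consequences. Section 4.1 contains the principal lemmas, section 4.2 proves the theorems, and section 4.3 comments on the method and its limits. An appendix constructs the Hamiltonians and recalls the random walk representation.

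\section{Theorems}
Throughout, $d$ is $2$ or $3$, and $g,\lambda>0$. Consider a periodic space-time lattice of side $L\ge1$, with time step $\tau$, spatial step $a$, $\tau\le a\le\frac12$, and an even number of sites in each direction. On the lattice, $\int$ means $\tau a^d\sum$, and derivatives are difference quotients. Let $\av{\cdot}$ be the expectation in the probability measure proportional to
\begin{equation}\label{lattice}
\exp\Big(-\int\Big(\frac12|\nabla\phi|^2+\frac{m^2}2\phi^2+\frac\lambda4\phi^4\Big)\Big)\prod_zd\phi_z ,\qquad m^2\in\R .
\end{equation}
The two-point function, the susceptibility and the bubble are
\[
G(z)=\av{\phi_0\phi_z},\qquad\chi=\int G,\qquad B=\int G^2 .
\]
We take $m^2=m_1^2-b$, with a fixed $b\in\R$ and with $m_1^2$ as follows.

\medskip\noindent\emph{The case $d=2$.} Let $\tau=a$, let $C_\mu$ be the kernel of $(-\Delta+\mu^2)^{-1}$, and use the standard counterterms
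\[
m_\mu^2=\mu^2-3\lambda C_\mu(0)+6\lambda^2\int C_\mu^3 .
\]
Let $a\to0$ and $L\to\infty$. This is the $\Phi^4_3$ theory \cite{BFS2,GH}. Since $\lambda$ and $b$ are arbitrary, the critical point and the two-phase region are included.

\medskip\noindent\emph{The case $d=3$.} Let $m_1^2$ be the bare mass at which $\chi=1$. Keep $a$ fixed, subject to
\begin{equation}\label{landau}
\lambda\log(1/a)\le c_0 ,
\end{equation}
where $c_0>0$ is a universal constant fixed in section 4. Let $\tau\to0$ and $L\to\infty$. Up to the value of $c_0$, condition \eqref{landau} says that the cutoff lies below the Landau pole. One does not expect a self-interaction to survive $a\to0$ in this dimension; see \cite{ADC}.

\medskip
In both cases we extend $\phi$ to the period cube centered at the origin by multilinear interpolation. Let $\nu$ be any limit point of the resulting measures on $\mathcal S'(\R^{1+d})$; limit points exist by Lemma \ref{source}. Expectation in $\nu$ is written $E$. Osterwalder--Schrader reconstruction gives a Hilbert space $\mathcal H$, a meson Hamiltonian $\Hf\ge0$, and time-zero fields. On $L^2(\R^d;\mathbb C^q)^{\otimes N}\otimes\mathcal H$ we set
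\[
H_N=K+\Hf-g\sum_{i=1}^N\phi(x_i),\qquad K=-\frac12\sum_{i=1}^N\Delta_i .
\]
We show in section A.2 that the interaction is an infinitesimally form-bounded perturbation of $K+\Hf$, so that $H_N$ is self-adjoint. The bottom of its spectrum is denoted by $E_N^{\mathrm F}$ on antisymmetric states and by $E_N^{\mathrm B}$ on symmetric states. Finally, put
\[
\kappa=\frac\pi q,\quad\cL=1\quad(d=2),\qquad\qquad
\kappa=\frac3{10}\Big(\frac{6\pi^2}q\Big)^{2/3},\quad\cL=\log\frac1a\quad(d=3).
\]

\begin{theorem}\label{T1}
For every $N$, on antisymmetric states,
\[
H_N\ge\tfrac12K-C_*N .
\]
If $d=2$, the constant $C_*$ is finite for all $\lambda,b,g,q$ and depends only on them. If $d=3$,
\[
C_*\le C(g,q)\big(\lambda^{-2/3}+(b_+/\lambda)^{1/2}+\log(1/a)\big),
\]
which is bounded uniformly over the cutoffs allowed by \eqref{landau}.
\end{theorem}

\begin{theorem}\label{T2}
Let $b=0$ and let $\lambda$ be sufficiently small. Then $e=\lim_{N\to\infty}E_N^{\mathrm F}/N$ exists, and $-C(g)\cL\le E_1^{\mathrm F}\le0$. If $d=2$, then as $\lambda\to0$,
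\begin{equation}\label{law2}
\lambda^{1/2}e\longrightarrow\min_{M\ge0}M\Big(\sqrt{\kappa(2+M^2)}-g\Big).
\end{equation}
If $d=3$, then as $\lambda\to0$ with $\lambda^{2/3}\log(1/a)\to0$,
\begin{equation}\label{law3}
\lambda^{2/3}e\longrightarrow-\frac{9g^{8/3}}{64\kappa}.
\end{equation}
\end{theorem}
The right sides are the leading coefficients of Schiff's expression \eqref{schiff}.

\begin{theorem}\label{T3}
Let $d=2$. For all $\lambda>0$, $b\in\R$ and $g>0$,
\[
\lim_{N\to\infty}\frac{E_N^{\mathrm B}}{N^{3/2}}=-\frac{Ag^2}{\sqrt\lambda},\qquad
-A=\inf_{\|u\|_2=1}\int_{\R^2}\Big(\frac12|\nabla u|^2-\frac34|u|^{8/3}\Big).
\]
\end{theorem}
Here $0<A<\infty$, by scaling and the Gagliardo--Nirenberg inequality.

\section{Applications}
\subsection{The size of a large nucleus}
Let $\Psi$ be a normalized fermionic state of non-positive energy, with one-particle density $\rho_\Psi$. By Theorem \ref{T1} its kinetic energy is at most $2C_*N$. The Lieb--Thirring inequality \cite{LT} then gives $\int\rho_\Psi^{1+2/d}\le CN$. By H\"older's inequality, any region that holds half of the nucleons has volume at least $cN$. Both the energy bound and the volume bound remain true if non-negative pair potentials, such as a Coulomb repulsion, are added. Theorem \ref{T3} shows that in $2+1$ dimensions the energy bound fails without the exclusion principle.

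\subsection{Binding of nuclear matter}
The binding energy per nucleon is $E_1^{\mathrm F}-e$. In the limits of Theorem \ref{T2} the self-energy $E_1^{\mathrm F}$ is of lower order. Thus for $d=3$,
\[
E_1^{\mathrm F}-e\sim\frac{15}{32}\Big(\frac q{6\pi^2}\Big)^{2/3}\frac{g^{8/3}}{\lambda^{2/3}} .
\]
This is positive and does not involve the cutoff, which may grow faster than any power of $1/\lambda$. For $d=2$ the right side of \eqref{law2} is negative exactly when $g^2>2\pi/q$. For such $g$ and small $\lambda$, nuclear matter is bound, with a finite binding energy per nucleon, in a theory with no cutoffs.

\subsection{The Nelson model}
For $\lambda=0$ and unit mass, the bottom of the spectrum of $\Hf-\phi(f)$ is $-\frac12(f,(1-\Delta)^{-1}f)$, or its lattice analogue. Place a Fermi sea of $N$ nucleons in a large fixed box. Its kinetic energy is of order $N^{1+2/d}$, while the attraction is of order $N^2$. Hence $E_N^{\mathrm F}\le-cN^2$ for large $N$ when $d=3$, even with a cutoff. For $d=2$ the two terms are approximately $\kappa N^2$ and $-g^2N^2/2$, divided by the area, so the same holds when $g^2>2\pi/q$. The stability in Theorem \ref{T1} is therefore due to the self-interaction of the field.

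\section{Proof of the theorems}
We use the following known facts about the lattice measure \eqref{lattice}. Semicolons denote truncated expectations.

\smallskip\noindent(a) Allow a site-dependent $m^2$ and a site-dependent external field $h\ge0$, that is, an extra factor $e^{\int h\phi}$. Monomials have non-negative expectations and covariances (Griffiths), increasing functions are positively correlated (FKG), and $\av{\phi_x;\phi_y;\phi_z}\le0$ (GHS). In particular $\av{\phi_x;\phi_y}$ decreases as $h$ increases, and
\begin{equation}\label{ghs}
0\le\av{\phi_x;\phi_y^2}\le2\av{\phi_y}\av{\phi_x;\phi_y}.
\end{equation}
For $h=0$, $\av{\phi_x^3\phi_y}\le3\av{\phi_x^2}\av{\phi_x\phi_y}$ (Lebowitz). See \cite{SG,GJ}.

\smallskip\noindent(b) For constant $m^2$ and $h=0$, Gaussian domination \cite{FSS} and the chessboard estimate \cite{FILS} hold:
\begin{equation}\label{rp}
\av{e^{\int F\cdot\nabla\phi}}\le e^{\frac12\int|F|^2},\qquad
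\av{e^{\int f\phi}}\le e^{\int P(f)},\qquad P(h)=L^{-d-1}\log\av{e^{h\int\phi}} .
\end{equation}

\smallskip\noindent(c) Let $d=2$ and $m^2=m_\mu^2$. There is a function $\vartheta$, with $\vartheta(s)\to0$ as $s\to0$, such that for small $\lambda/\mu$,
\begin{equation}\label{bfs}
\|G-C_\mu\|_1\le\mu^{-2}\vartheta(\lambda/\mu),
\end{equation}
uniformly in small $a$ and large $L$. This is due to Brydges, Fr\"ohlich and Sokal \cite{BFS2}; it also follows from \cite[Section 4.1]{BD} by scaling.

\smallskip
The first inequality in \eqref{rp} gives $0\le\hat G(k)\le\min(\chi,C|k|^{-2})$ on the Brillouin zone. Summing over $k$, we get for large $L$
\begin{equation}\label{bubble}
B\le C\chi^{1/2}\quad(d=2),\qquad\quad B\le C\log(1/a),\quad G(0)\le Ca^{-2}\quad(d=3,\ \chi=1).
\end{equation}
We fix $c_0$ so that \eqref{landau} implies $\lambda B\le1/2000$ at $m^2=m_1^2$.

\subsection{Principal lemmas}
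Let $M(h)=P'(h)$ be the mean of $\phi_0$ in a constant external field $h$. It is an increasing bijection of $[0,\infty)$.

\begin{lemma}[Equation of State Lemma]\label{eos}
If $\lambda B\le1/2000$, then for all $h\ge0$, with $M=M(h)$,
\[
\big|h-\chi^{-1}M-\lambda M^3\big|\le\eta\lambda M^3,\qquad\eta=22\sqrt{\lambda B}<\tfrac12 .
\]
\end{lemma}

\begin{proof}
Put $\eps=\lambda B$. Consider the continuous-time random walk whose generator is the space-time lattice Laplacian. Let $d\omega_x$ be the law of the walk started at $x$ and run for a time $T$, integrated over $T\in(0,\infty)$. Let $d\omega_{xy}$ be its density with respect to the endpoint, so that $d\omega_x=\int dy\,d\omega_{xy}$. We identify a walk with its occupation density $\omega(\cdot)$. Its duration is $|\omega|=\int\omega$.

For $W\ge0$, let $\av{\cdot}_{h,W}$ be the state with external field $h$ and bare mass $m^2+2\lambda W$, and set
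\[
z_{h,W}(\omega)=e^{-\int(m^2+2\lambda W)\omega-\lambda\int\omega^2}\av{e^{-\lambda\int\omega\phi^2}}_{h,W},\qquad
u_{h,W}(x)=\int d\omega_x\,z_{h,W}(\omega).
\]
Then $z_{h,W}(\omega+\omega')=z_{h,W}(\omega)z_{h,W+\omega}(\omega')$. The random walk representation (section A.3) states that
\begin{equation}\label{rw}
\av{\phi_x}_{h,W}=hu_{h,W}(x),\qquad
\av{\phi_x\phi_y}_{h,W}=\int d\omega_{xy}\,z_{h,W}(\omega)+h\int d\omega_x\,z_{h,W}(\omega)\av{\phi_y}_{h,W+\omega}.
\end{equation}
We drop the index $W$ when $W=0$, and write $u=u_h$. Thus $u=M/h$ for $h>0$, and $u_0=\chi$.

\emph{Step 1: bounds on the walks.} By (a), $\av{\phi_y}_{h,W}\le M$ and $\av{\phi_0;\phi_y}_{h,W}\le G(y)$. Differentiating $\av{\phi_0}_{h,sW}$ in $s$ and using \eqref{ghs}, we obtain
\begin{equation}\label{uW}
u_{h,W}\le u,\qquad u_{h,W}(0)\ge u\Big(1-2\lambda\int GW\Big).
\end{equation}
For $h=0$ these follow by continuity. Again by (a), the function $D_{h,W}(y)=\av{\phi_y^2}_{h,W}-\av{\phi_y^2}_{0,W}$ lies in $[0,M^2]$. Hence
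\begin{equation}\label{Y}
Y_{h,W}(\omega):=\log\frac{z_{0,W}(\omega)}{z_{h,W}(\omega)}=\lambda\int_0^1ds\int\omega\,D_{h,W+s\omega}\ \in\ [0,\lambda M^2|\omega|] .
\end{equation}
In particular $\int d\omega_{xy}z_{h,W}\le\av{\phi_x\phi_y}_{0,W}\le G(x-y)$. By the Markov property, a factor $\omega(y)$ splits a walk at $y$:
\[
\int d\omega_x\,\omega(y)\Phi(\omega)=\iint d\omega_{xy}\,d\omega'_y\,\Phi(\omega+\omega'),
\]
and similarly for walks with a fixed endpoint. Therefore
\begin{equation}\label{occ}
\int d\omega_0\,z_{h,W}(\omega)\,\omega(y)\le uG(y),\qquad
\int d\omega_0\,z_h(\omega)|\omega|\le u^2,\qquad
\int d\omega_{00}\,z_{0,W}(\omega)|\omega|\le B .
\end{equation}

\emph{Step 2: the source raises $\av{\phi^2}$ by nearly $M^2$.} Use \eqref{rw} with $x=y=0$, and then \eqref{uW}--\eqref{occ}:
\begin{align}
D_{h,W}(0)&\ge-\int d\omega_{00}\,z_{0,W}\big(1-e^{-Y_{h,W}}\big)+hM\int d\omega_0\,z_{h,W}\Big(1-2\lambda\int G(W+\omega)\Big)\nonumber\\
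&\ge M^2\Big(1-3\eps-4\lambda\int GW\Big).\label{D}
\end{align}
Let $\mathbb E_h$ be the expectation in the probability measure $u^{-1}z_h\,d\omega_0$. In \eqref{Y}, split the walk at the integration point, reverse its first part, and translate that point to the origin. This gives
\[
\mathbb E_hY_h=\frac\lambda u\int_0^1ds\iint d\omega_0\,d\omega_0'\;z_h(\omega+\omega')\,D_{h,s(\omega+\omega')}(0).
\]
By \eqref{uW} and \eqref{occ}, the measure $z_h(\omega+\omega')\,d\omega_0\,d\omega_0'$ has mass at least $(1-2\eps)u^2$, and the integral of $\int G(\omega+\omega')$ against it is at most $2Bu^2$. So \eqref{D} yields
\[
\mathbb E_hY_h\ge(1-13\eps)\lambda M^2u .
\]
For any other $h'\ge0$, \eqref{Y} and \eqref{occ} give $\mathbb E_hY_{h'}\le\lambda M(h')^2u$.

Now regard $r=1/u$ as a continuous function of $s=\lambda M^2\in[0,\infty)$. By \eqref{Y}, $r\ge r(0)=\chi^{-1}$. Since $u_{h'}/u_h=\mathbb E_he^{Y_h-Y_{h'}}$, Jensen's inequality gives
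\begin{equation}\label{key}
\log\frac{r(s)}{r(s')}\ge\frac{(1-13\eps)s-s'}{r(s)}\qquad\text{for all }s,s'\ge0 .
\end{equation}

\emph{Step 3: solving \eqref{key}.} Let $\delta=\sqrt{13\eps}\le\frac14$ and $s'=(1-\delta)s$, and write $r,r'$ for $r(s),r(s')$. Then \eqref{key} reads $r'\le re^{-\delta s'/r}$. If $s/r\ge2$, it follows that
\[
s'/r'\ge(1-\delta)e^{2\delta(1-\delta)}s/r\ge s/r .
\]
Iterating, we contradict $r\ge\chi^{-1}$. Hence $s/r\le2$ for all $s$. From $1-e^{-x}\ge x(1-x/2)$ we now get
\[
r-r'\ge(1-\delta)\delta s'\ge(1-2\delta)(s-s').
\]
Exchanging $s$ and $s'$ in \eqref{key} gives $r\le r'e^x$ with $x=(1+\delta)\delta s/r'\le4\delta$. From $e^x-1\le x(1+x)$ we get
\[
r-r'\le(1+\delta)(1+4\delta)\delta s\le(1+6\delta)(s-s').
\]
Summing along the sequence $(1-\delta)^ns$, we find $|r(s)-\chi^{-1}-s|\le6\delta s\le\eta s$. Multiply by $M$.
\end{proof}

We next pass to the measure $\nu$. Fix a sequence of lattices that defines it. A \emph{reference mass} is a choice of bare mass $m_*^2$ on each of these lattices such that, eventually, $\lambda B\le1/2000$ and the quantities $\chi$, $\chi^{-1}$, $m_*^2-m^2$ are bounded. From now on $G$, $\chi$, $B$ and $\eta$ are evaluated at $m_*^2$. After passing to a subsequence, we use the letters $\chi$ and $\eta$ also for their limits. Put
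\[
\lambda_\pm=(1\pm\eta)\lambda,\qquad\beta=\limsup\,(m_*^2-m^2)_+,\qquad\Gamma(R)=\limsup\int_{|z|>R}G .
\]

For $d=3$, $m_1^2$ is a reference mass, with $\beta=b_+$. For $d=2$ and $\mu\ge1$ we have $0\le C_1-C_\mu\le C\mu$ and $\int C_1^2\le C$, so that
\begin{equation}\label{shift}
|m_\mu^2-m_1^2-(\mu^2-1)|\le C(\lambda+\lambda^2)\mu .
\end{equation}
By \eqref{bfs} and \eqref{bubble}, $m_\mu^2$ is therefore a reference mass whenever $\lambda/\mu$ is small. Since $\int|z|^2C_\mu\le6\mu^{-4}$, it satisfies
\begin{equation}\label{ref2}
|\mu^2\chi-1|\le\vartheta(\lambda/\mu),\qquad\eta\le C\sqrt{\lambda/\mu},\qquad\mu^2\Gamma(R)\le\vartheta(\lambda/\mu)+6(\mu R)^{-2}.
\end{equation}

In statements about $\nu$ we put $a=0$ if $d=2$. Define
\[
\mathcal C(F)=13\int\frac{|\hat F(k_0,k)|^2}{k_0^2+(1+a^2k_0^2)|k|^2}\,\frac{dk_0\,dk}{(2\pi)^{d+1}},\qquad
p_{r,\lambda}(h)=\sup_{M}\Big\{hM-\frac r2M^2-\frac\lambda4M^4\Big\}.
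\]

\begin{lemma}[Source Lemma]\label{source}
The lattice measures are tight. For every reference mass and every real $F\in C_c^\infty(\R^{1+d})$,
\begin{align}
E[e^{\phi(F)}]&\le\exp\big(\tfrac12\mathcal C(F)\big)\qquad\text{if }\textstyle\int F=0,\label{G}\\
E[e^{\phi(F)}]&\le\exp\int p(F),\qquad p(h)=\tfrac34\lambda_-^{-1/3}|h|^{4/3}+(\beta/\lambda_-)^{1/2}|h| .\label{P}
\end{align}
If $m^2=m_*^2$, then \eqref{P} also holds with $p=p_{1/\chi,\lambda_-}$. If $m^2\le m_*^2$, then for $0\le f\in C_c^\infty(\R^d)$ and $R>0$,
\begin{equation}\label{reverse}
\inf\operatorname{spec}\big(\Hf-\phi(f)\big)\le-\int p_{1/\chi,\lambda_+}(f)+\chi R\|f\|_2\|\nabla f\|_2+\Gamma(R)\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
First derivatives and mixed second derivatives of the interpolated field are convex combinations of the corresponding lattice differences. Hence
\[
\|\nabla_{t,x}\phi\|_2^2+a^2\|\partial_t\nabla_x\phi\|_2^2\le(1+4d)\|\nabla\phi\|_{\mathrm{lattice}}^2 .
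\]
If $\int F=0$, it follows that $|\phi(F)|^2\le\mathcal C_L(F)\|\nabla\phi\|^2_{\mathrm{lattice}}$, where $\mathcal C_L$ is the Riemann sum for $\mathcal C$ over the non-zero momenta of the torus. Gaussian domination and Fatou's lemma give \eqref{G}.

Let $h(M,m^2)$ be the external field that produces the mean $M\ge0$. By \eqref{ghs}, $0\le-\partial M/\partial m^2\le M\,\partial M/\partial h$, that is, $0\le\partial h/\partial m^2\le M$. Lemma \ref{eos}, applied at $m_*^2$, thus gives
\[
h(M,m^2)\ge\lambda_-M^3-(m_*^2-m^2)_+M .
\]
Therefore $M\le(h/\lambda_-)^{1/3}+((m_*^2-m^2)_+/\lambda_-)^{1/2}$, which we integrate to bound $P$. At $m^2=m_*^2$, Lemma \ref{eos} gives directly
\begin{equation}\label{twoP}
p_{1/\chi,\lambda_+}\le P\le p_{1/\chi,\lambda_-}.
\end{equation}
Now $\phi(F)$ is the lattice integral $\int F^\sharp\phi$, where $F^\sharp$ is a local average of $F$, and $\int P(F^\sharp)\le\int P(F)$ by convexity. The chessboard estimate then shows that the characteristic functionals are equicontinuous on $\mathcal S$, which implies tightness. In the limit it gives \eqref{P}.

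For \eqref{reverse}, let $J\ge0$ be a lattice source. By Griffiths' inequality, raising $m^2$ to $m_*^2$ can only decrease $\av{e^{\int J\phi}}$. At $m_*^2$, with the external field written as a subscript, (a) gives
\[
\av{\phi_x}_J\ge\av{\phi_x}_{\min(J,J(x))}\ge M(J(x))-\int G(x-y)\,(J(x)-J(y))_+\,dy .
\]
Apply this to $sJ$, multiply by $J(x)$, and integrate over $x$ and over $s\in[0,1]$:
\[
\log\av{e^{\int J\phi}}\ge\int P(J)-\frac12\|J\|_2\int G(z)\,\|J-J(\cdot+z)\|_2\,dz .
\]
Take $J=F^\sharp$ with $F\ge0$, and use \eqref{twoP}. The exponentials are uniformly integrable by the upper bound for $2F$, so in the limit
\[
\log E[e^{\phi(F)}]\ge\int p_{1/\chi,\lambda_+}(F)-\chi\|F\|_2\sup_{|z|\le R}\|F-F(\cdot+z)\|_2-\Gamma(R)\|F\|_2^2 .
\]
For the same reason this extends to $F=1_{[0,T]}\otimes f$. For this $F$ the supremum is at most $R\sqrt T\|\nabla f\|_2+\sqrt{2R}\|f\|_2$. Divide by $T$, let $T\to\infty$, and apply Lemma \ref{phi}(i).
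\end{proof}

The last lemma replaces the field by a function of the local density. A \emph{cell} is a product $Q_1\times\dots\times Q_N\subset\R^{dN}$ of cubes of side at most $1$, any two of which are equal or disjoint. For a cube $Q$ of the cell, let $\ell_Q$ be its side, let $n_Q$ be the number of $i$ with $Q_i=Q$, and let $\rho_Q=n_Q/|Q|$. The cell is \emph{$\delta$-sparse} if $n_Q\ell_Q^{4-d}\le\delta$ for each of its cubes. Below, $p$ is either of the functions allowed in \eqref{P}.

\begin{lemma}[Cube Lemma]\label{cube}
There are universal constants $c_1,C>0$ with the following property. Let $0<\eps<1$, $\delta=c_1\eps^2/g^2$ and $g_\eps=g/(1-\eps)$. Partition $\R^{dN}$, up to a null set, into $\delta$-sparse cells with sides bounded below. Let $\mathcal V$ be the function equal on each cell to $\sum_Q|Q|\,p(g_\eps\rho_Q)$. Then, with no symmetry assumed,
\[
H_N\ge(1-\eps)(K-\mathcal V)-Cg^2\eps^{-1}\cL N .
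\]
\end{lemma}

\begin{proof}
By section A.2 it suffices to prove this for $\Psi$ in the core $\mathcal D_N$, with $\phi(x)$ replaced by the mollified field $\phi_\sigma(x)=\phi(j_\sigma(x-\cdot))$. We integrate over one cell at a time.

Let $e_{Q,n}$, $n\in\mathbb N_0^d$, be the normalized Neumann eigenfunctions of $Q$, extended by zero. Their eigenvalues are $k_{Q,n}^2=\pi^2|n|^2/\ell_Q^2$, and $|\nabla e_{Q,n}|^2\le2^d\ell_Q^{-d}k_{Q,n}^2$ in $Q$. Expand $\phi_\sigma$ on each $Q$ in this basis. The constant modes contribute $-g\phi(j_\sigma*\sum_Q\rho_Q1_Q)$ to the interaction. By Lemma \ref{phi}(i) and the convexity of $p$, this is at least $-(1-\eps)(\Hf+\mathcal V)$.

The expansion converges in $L^2(Q\times\nu)$. So we may keep only finitely many of the other modes, provided the bounds do not depend on their number. All sums over $n$ below exclude $n=0$. Define the $\R^d$-valued test functions
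\[
f_i=\frac{2g}\eps\sum_n\frac{\nabla e_{Q_i,n}(x_i)}{k_{Q_i,n}^2}\;j_\sigma*e_{Q_i,n},
\]
which have integral zero. Write $e_{Q,n}=-k_{Q,n}^{-2}\Delta e_{Q,n}$ and integrate by parts in $x_i$. The boundary terms vanish by the Neumann condition. The contribution of the non-constant modes is then
\begin{equation}\label{LY}
-\eps\sum_i\operatorname{Re}\av{\phi(f_i)\Psi,\nabla_i\Psi}\ge-\frac\eps2\sum_i\|\nabla_i\Psi\|^2-\frac\eps2\sum_i\|\phi(f_i)\Psi\|^2 ,
\end{equation}
with norms taken over the cell.

We fix the positions and apply Lemma \ref{phi}(ii) to the $dN$ components of the $f_i$. Let $\mathsf A(k_0)$ be the matrix in that lemma. Convolution with $j_\sigma$ is a contraction commuting with $\Delta$, and $-\Delta$ dominates the direct sum of the Neumann Laplacians of the cubes. Hence, for $\xi\in\R^{dN}$,
\[
\xi\cdot\mathsf A(k_0)\xi\le\frac{52g^2}{\eps^2}\sum_{Q,n}\frac{\big|\sum_{i:Q_i=Q}\xi_i\cdot\nabla e_{Q,n}(x_i)\big|^2}{k_{Q,n}^4\,\big(k_0^2+(1+a^2k_0^2)k_{Q,n}^2\big)} .
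\]
By Cauchy--Schwarz, and because $\sum_n|n|^{-4}<\infty$ for $d\le3$,
\[
\|\mathsf A(k_0)\|\le Cg^2\eps^{-2}\max_Qn_Q\ell_Q^{4-d}\le Cc_1\le\tfrac12
\]
if $c_1$ is small. Taking the trace and integrating over $k_0$, we get
\[
\int\operatorname{tr}\mathsf A\,\frac{dk_0}{2\pi}\le\frac{Cg^2}{\eps^2}\sum_i\ell_{Q_i}^{3-d}\sum_n\frac1{|n|^3(1+a^2|n|^2)^{1/2}}\le\frac{Cg^2}{\eps^2}\cL N .
\]
Thus $\frac12\sum_i|\phi(f_i)|^2\le\Hf+Cg^2\eps^{-2}\cL N$. Insert this in \eqref{LY}, add $K+\Hf$ and the constant modes, and sum over the cells.
\end{proof}

\subsection{Proofs of the theorems}
\subsubsection{Proof of Theorem \ref{T1}}
Fix $0<\eps\le\frac14$, and let $\delta$ be as in the Cube Lemma. Let $\mathsf E(n)$ be the sum of the $n$ lowest Neumann eigenvalues of $-\frac12\Delta$ on the unit cube, with $q$ internal states. Then $\mathsf E(n)\ge n$ for $n\ge2q$, and Weyl's law gives
\[
\mathsf E(n)\ge(1-\eps)\kappa n^{1+2/d}-C_\eps .
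\]
On a cell, a fermionic wave function is antisymmetric in the particles that share a cube. So for every partition into cells,
\begin{equation}\label{pauli}
K\ge\sum_Q\ell_Q^{-2}\,\mathsf E(n_Q).
\end{equation}

Given a configuration, start from a fixed grid of side $\ell_0\le1$, where $\delta\ell_0^{d-4}\ge2q$. Split every cube with $n_Q\ell_Q^{4-d}>\delta$ into $2^d$ equal cubes, and repeat. The process stops, at the latest when $N\ell^{4-d}\le\delta$. Let $Q_i$ be the final cube containing $x_i$. Every configuration in $Q_1\times\dots\times Q_N$ leads to the same splittings. These products therefore partition $\R^{dN}$ into $\delta$-sparse cells.

Let $S_j$ be the number of cubes of side $\ell_j=2^{-j}\ell_0$ that are split. Applying \eqref{pauli} to the uniform grid of side $\ell_j$ gives $K\ge S_j\ell_j^{-2}\cdot\delta\ell_j^{d-4}$. For the occupied final cubes it follows that
\[
\sum_Q\ell_Q^{-2}\le N\ell_0^{-2}+2^{d+2}\sum_{j\ge0}S_j\ell_j^{-2}\le N\ell_0^{-2}+C\delta^{-1}\ell_0^{4-d}K .
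\]
Choose $\ell_0$, depending only on $\eps,g,q$, so that also $C_\eps C\delta^{-1}\ell_0^{4-d}\le\eps$. Then \eqref{pauli} for the final cubes gives
\[
K\ge(1-2\eps)\kappa\sum_Qn_Q\rho_Q^{2/d}-C_\eps\ell_0^{-2}N .
\]
Use this for a fraction $\theta\in(0,1]$ of the kinetic energy in the Cube Lemma. Since $\mathcal V=\sum_Qn_Q\,p(g_\eps\rho_Q)/\rho_Q$, and since the infimum below is non-positive, we obtain
\begin{equation}\label{TF}
H_N\ge(1-\eps)(1-\theta)K+N\inf_{\rho>0}\Big\{\theta(1-2\eps)\kappa\rho^{2/d}-\frac{p(g_\eps\rho)}\rho\Big\}-C(\eps,g,q)\cL N .
\end{equation}
The last constant does not depend on $\lambda$ or $b$.

Take $\eps=\frac14$, $\theta=\frac13$, and $p$ as in \eqref{P}. The infimum is finite because $\frac13<\frac2d$. For $d=2$ we use the reference mass $m_\mu^2$ with $\mu=\mu(\lambda)$ large, and \eqref{shift} bounds $\beta$ in terms of $\lambda$ and $b$. For $d=3$ we use $m_1^2$, and the infimum is at least $-C(g,q)(\lambda^{-2/3}+(b_+/\lambda)^{1/2})$. \qed

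\subsubsection{Proof of Theorem \ref{T2}}
Here $m^2=m_1^2$ is itself a reference mass. In the limits considered, $\chi\to1$ and $\eta\to0$, by \eqref{bubble} and \eqref{ref2}. We take $p=p_{1/\chi,\lambda_-}$. Since $p(h)\le\chi h^2/2$, the Cube Lemma with $N=1$, $\eps=\frac12$ and a uniform grid gives $E_1^{\mathrm F}\ge-C(g)\cL$. The field has mean zero in the vacuum, so $E_1^{\mathrm F}\le0$.

\emph{Existence of the limit.} Let $\Phi$ and $\Phi'$ be sines or cosines of $\phi(F)$ and $\phi(F')$. On the lattice, $\phi(|F|)\pm\Phi$ and $\phi(|F'|)\pm\Phi'$ are increasing. The FKG inequality thus gives $|\av{\Phi;\Phi'}|\le\av{\phi(|F|)\phi(|F'|)}$, as in \cite{Ne}. The sum of the right side over the spatial translates of $F'$ by $\Z^2$ (or by $a\Z^3$) is at most $C(F,F')\chi$. Hence $\nu$ is mixing under these translations.

Take antisymmetric $\Psi\in\mathcal D_N$ and $\Psi'\in\mathcal D_{N'}$, regarded as functions with values in the algebra $\mathcal A$ of section A.1. Translate $\Psi'$ far away, in both the particle and the field variables, multiply it by $\Psi$, and antisymmetrize. The supports are disjoint, so there are no exchange terms. Also, $\Hf$ acts on $\mathcal A$ as a derivation. By mixing, the mean energy of the product tends to the sum of the two mean energies, for each mollified interaction. Removing the mollifier gives $E^{\mathrm F}_{N+N'}\le E^{\mathrm F}_N+E^{\mathrm F}_{N'}$. Together with Theorem \ref{T1}, this shows that $e$ exists.

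\emph{Lower bound.} Use \eqref{TF} with $\theta=1$. For $d=2$, insert the definition of $p$, minimize over $\rho$, and rescale $M$ by $\lambda^{-1/2}$. This gives
\[
e\ge\lambda^{-1/2}\min_{M\ge0}M\Big(\sqrt{(1-2\eps)\kappa\big(2\chi^{-1}+(1-\eta)M^2\big)}-g_\eps\Big)-C(\eps,g,q).
\]
For $d=3$, the bound $p(h)\le\frac34\lambda_-^{-1/3}|h|^{4/3}$ gives
\[
e\ge-\frac{9g_\eps^{8/3}}{64(1-2\eps)\kappa}\,\lambda_-^{-2/3}-C(\eps,g,q)\log(1/a).
\]
Let $\lambda\to0$ as in the statement, and then let $\eps\to0$.

\emph{Upper bound.} Fix $\rho>0$, and let $S^d=N/\rho$. Choose $0\le\zeta\in C_c^\infty(\R^d)$ with $\sum_{j\in\Z^d}\zeta(\cdot+j)^2=1$. The functions $S^{-d/2}\zeta(x/S)e^{2\pi ik\cdot x/S}$, $k\in\Z^d$, are orthonormal. Fill them in order of increasing $|k|$, with $q$ nucleons each. The resulting Slater determinant has density $\rho\zeta(x/S)^2$ and kinetic energy $N\kappa\rho^{2/d}+o(N)$.

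Apply \eqref{reverse} with $f=g\rho\zeta(\cdot/S)^2$. Here $\|f\|_2^2\le g^2\rho N$ and $\|f\|_2\|\nabla f\|_2=o(N)$. Let $N\to\infty$, then $R\to\infty$, and then let $\zeta$ approach the indicator of a unit cube. We obtain, for all $\rho>0$ and $M\ge0$,
\begin{equation}\label{upper}
e\le\kappa\rho^{2/d}-gM+\frac1\rho\Big(\frac{M^2}{2\chi}+\frac{\lambda_+M^4}4\Big)+g^2\rho\,\Gamma(\infty).
\end{equation}
For $d=2$, $\Gamma(\infty)\le\vartheta(\lambda)\to0$. Taking $\rho$ and $M$ proportional to $\lambda^{-1/2}$ and optimizing the two constants proves \eqref{law2}.

For $d=3$ we claim that $\Gamma(\infty)=0$ for each $a$. Integration by parts in \eqref{lattice} and the Lebowitz inequality give
\[
1=\int\av{(m^2\phi_0+\lambda\phi_0^3)\phi_y}\,dy\le(m^2+3\lambda G(0))\chi .
\]
So $m^2\ge-C\lambda a^{-2}$, uniformly in $\tau$ and $L$. By \eqref{rw}, $\int_{|z|>R}G$ is the total weight of the walks that end at distance greater than $R$. By \eqref{occ}, the walks with $|\omega|>T$ have weight at most $\chi^2/T$. For the others, use $z_0(\omega)\le e^{C\lambda T/a^2}$ and Chebyshev's inequality for the free walk. Thus
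\[
\Gamma(R)\le T^{-1}+8T^2R^{-2}e^{C\lambda T/a^2},
\]
and the claim follows on letting $R\to\infty$ and then $T\to\infty$. In \eqref{upper} take $\rho$ proportional to $\lambda^{-1}$ and $M$ proportional to $\lambda^{-2/3}$. The term $M^2/(2\chi\rho)$ is then $O(\lambda^{-1/3})$, and optimizing the two constants proves \eqref{law3}. \qed

\subsubsection{Proof of Theorem \ref{T3}}
By scaling, for every $\gamma>0$,
\begin{equation}\label{scale}
\inf_{\|u\|_2=1}\int\Big(\frac12|\nabla u|^2-\frac34\gamma|u|^{8/3}\Big)=-A\gamma^{3/2}.
\end{equation}

\emph{Lower bound.} Fix $\eps$, and use the reference mass $m_\mu^2$ with $\mu$ large and fixed. For large $N$, apply the Cube Lemma to the uniform grid of side $\ell=(\delta/N)^{1/2}$, with $p$ from \eqref{P}. With $\gamma=\lambda_-^{-1/3}g_\eps^{4/3}$ and $U=\ell^{-2/3}\sum_Qn_Q^{4/3}$, it gives
\[
H_N\ge(1-\eps)\big(K-\tfrac34\gamma U\big)-O(N).
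\]
Let $V_i$ be the function on $\R^2$ equal on $Q$ to $(n_Q^{(i)}/\ell^2)^{1/3}$, where $n_Q^{(i)}$ counts the particles in $Q$ other than the $i$th. This function does not depend on $x_i$. Young's inequality $NV_i|u|^2\le\frac14V_i^4+\frac34(N|u|^2)^{4/3}$ and \eqref{scale} give
\[
-\frac12\Delta_i-\gamma V_i(x_i)+\frac\gamma{4N}\int V_i^4\ge-A\gamma^{3/2}N^{1/2}.
\]
Now $\int V_i^4\le U$, and $\sum_iV_i(x_i)=\ell^{-2/3}\sum_Qn_Q(n_Q-1)^{1/3}\ge U-N\ell^{-2/3}$. Summing over $i$, we find
\[
K-\tfrac34\gamma U\ge-A\gamma^{3/2}N^{3/2}-\gamma N\ell^{-2/3}.
\]
The last term is $O(N^{4/3})$. Let $N\to\infty$, and then let $\eps\to0$ and $\mu\to\infty$. By \eqref{ref2}, $\gamma^{3/2}\to g^2\lambda^{-1/2}$.

\emph{Upper bound.} Let $u\in C_c^\infty(\R^2)$ be real and normalized. Put all nucleons in the state $N^{1/4}u(N^{1/4}x)$. Their kinetic energy is $\frac12N^{3/2}\|\nabla u\|_2^2$. They produce the source $f=gN^{3/2}u(N^{1/4}x)^2$, for which $\|f\|_2=O(N^{5/4})$ and $\|\nabla f\|_2=O(N^{3/2})$.

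Fix $\alpha>0$, and use the reference mass $m_\mu^2$ with $\mu=\alpha N^{1/2}$. By \eqref{shift}, $m^2\le m_\mu^2$ for large $N$, so \eqref{reverse} applies. With $R=N^{-3/8}$, \eqref{ref2} shows that both of its error terms are $o(N^{3/2})$. Rescaling $M$ by $N^{1/2}$ in its main term gives
\[
\limsup_{N\to\infty}N^{-3/2}E_N^{\mathrm B}\le\frac12\|\nabla u\|_2^2-\int p_{\alpha^2,\lambda}(gu^2).
\]
As $\alpha\to0$, $p_{\alpha^2,\lambda}(h)$ increases to $\frac34\lambda^{-1/3}|h|^{4/3}$. Minimize over $u$ and use \eqref{scale}. \qed

\subsection{Remarks on the method}
Several steps adapt older ideas. Inequality \eqref{LY} is a Neumann version of the commutator estimate of Lieb and Yamazaki \cite{LY}. The use of the exclusion principle in Neumann cubes goes back to Dyson and Lenard \cite{DL}, and stopping-time coverings are used with it in \cite{LNP}. Letting one particle move in the potential of the others is in the spirit of L\'evy-Leblond \cite{LL}. Linear $\phi$-bounds are classical \cite{GJ}; for $\Phi^4_3$ see \cite{SS}. The closest predecessor of Lemma \ref{eos} known to us is the work of Aizenman and Fern\'andez \cite{AF}, who bound the magnetization of the Ising model in terms of the bubble, using random currents. Here we need the exact coefficient of $M^3$.

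The lower bound \eqref{TF} uses nothing about the field except reflection positivity, stationarity, \eqref{G} and \eqref{P}. It therefore gives stability for any such field whose pressure satisfies $p(h)\le C(|h|+|h|^s)$ with $1\le s<1+2/d$.

Two restrictions remain in $3+1$ dimensions. Condition \eqref{landau} is used to make the bubble small, and we prove nothing for larger cutoffs. The stronger condition in \eqref{law3} is needed because the Cube Lemma bounds the logarithmic self-energy of a nucleon without computing it. We expect the asymptotic formula of section 3.2 to hold whenever $\lambda\log(1/a)\to0$, but we have not proved this.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix}
\subsection{The meson Hamiltonian and its $\phi$-bounds}
The measure $\nu$ inherits from the lattice its invariance under time translations, under spatial translations (by $a\Z^3$ if $d=3$), under $\phi\mapsto-\phi$, and under the time reflection $\Theta$. It also inherits reflection positivity. We recall the reconstruction in the form we need; see \cite{GJ,KL}.

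The space $\mathcal H$ is the completion, modulo null vectors, of the square-integrable functions $F$ of the positive-time field, with inner product $\av{[F],[F']}=E[\overline{\Theta F}\,F']$. If $F_t$ denotes the time translate of $F$, then $e^{-t\Hf}[F]=[F_t]$. Let $\mathcal A$ be the algebra of those bounded $F$ for which $t\mapsto F_t$ is continuously differentiable in $L^\infty$. The space $\mathcal D=[\mathcal A]$ is dense and invariant under the semigroup, so it is a core for $\Hf$. On it, $\Hf[F]=-[\partial_tF_t|_{t=0}]$.

Let $f\in C_c^\infty(\R^d)$ be real, and let $\zeta_n$ be smooth approximations to the delta function at time $t$. Applying \eqref{G} to differences, we see that $\phi(\zeta_n\otimes f)$ converges in every $L^s(\nu)$, $s<\infty$. The limit $\phi(t,f)$ is continuous in $t$ in these spaces. By \eqref{G} and \eqref{P} it has all exponential moments. We write $\phi(f)=\phi(0,f)$. Functions of these variables are $\Theta$-invariant, and they act on $\mathcal H$ by multiplication.

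\begin{lemma}\label{phi}
\emph{(i)} For real $f\in C_c^\infty(\R^d)$, the form $\phi(f)$ on $\mathcal D$ is infinitesimally bounded with respect to $\Hf$, and
\[
\inf\operatorname{spec}\big(\Hf-\phi(f)\big)=-\lim_{T\to\infty}\frac1T\log E\big[e^{\int_0^T\phi(t,f)dt}\big]\ge-\int p(f).
\]
\emph{(ii)} Let $f_1,\dots,f_n\in C_c^\infty(\R^d)$ be real, with integral zero, and put
\[
\mathsf A_{ij}(k_0)=13\big(f_i,\,(k_0^2-(1+a^2k_0^2)\Delta)^{-1}f_j\big).
\]
If $\|\mathsf A(k_0)\|\le\frac12$ for all $k_0\ne0$, then $\frac12\sum_i\phi(f_i)^2\le\Hf+\int\operatorname{tr}\mathsf A\,\frac{dk_0}{2\pi}$ on $\mathcal D$.
\end{lemma}

\begin{proof}
Let $V$ be a bounded real function of the time-zero fields, and let $\psi=[F]\in\mathcal D$ be normalized. Jensen's inequality and the Trotter formula give
\[
e^{-T\av{\psi,(\Hf-V)\psi}}\le\av{\psi,e^{-T(\Hf-V)}\psi}=E\big[\overline{\Theta F}\,e^{\int_0^TV_tdt}F_T\big]\le\|F\|_\infty^2Z(T),
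\]
where $Z(T)=E[e^{\int_0^TV_tdt}]$. By truncation, the inequality between the outer terms extends to integrable $V\ge0$ and to $V$ with all exponential moments. For such $V$,
\begin{equation}\label{rate}
V\le\Hf+\liminf_{T\to\infty}T^{-1}\log Z(T)\qquad\text{on }\mathcal D .
\end{equation}

For $V=\phi(f)$, \eqref{P} and Fatou's lemma give $\log Z(T)\le T\int p(f)$. Applying \eqref{rate} to all real multiples of $f$ proves the form bound. For the converse inequality let $\psi_T=[e^{\int_0^TV_tdt}]$, so that $\|\psi_T\|^2=Z(2T)$ and
\[
\av{\psi_T,e^{-s\Hf}\psi_T}=E\Big[\exp\Big(\int_{-T}^0V_t\,dt+\int_s^{s+T}V_t\,dt\Big)\Big].
\]
The right derivative at $s=0$ equals $Z'(2T)-\av{\psi_T,V\psi_T}$. So $\psi_T$ lies in the form domain of $\Hf$. It also lies in the domain of the operator $V$, where the extended form agrees with the operator. Thus $\av{\psi_T,(\Hf-V)\psi_T}=-Z'(2T)$, and $Z'/Z\le-\inf\operatorname{spec}(\Hf-V)$. Integrating from $Z(0)=1$ and comparing with \eqref{rate} proves (i).

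For (ii), choose an orthonormal basis $(\xi^l)$ of $L^2((0,T);\R^n)$ consisting of test functions, and put $X_l=\phi(\sum_i\xi_i^l\otimes f_i)$. Then $\int_0^T\sum_i\phi(t,f_i)^2dt=\sum_lX_l^2$. Let $\mathsf A_J$ be the compression of the Fourier multiplier $\mathsf A$ to the span of $\xi^1,\dots,\xi^J$. With independent standard Gaussian variables $\gamma_l$, \eqref{G} gives
\[
E\big[e^{\frac12\sum_{l\le J}X_l^2}\big]=\mathbb E_\gamma E\big[e^{\sum_{l\le J}\gamma_lX_l}\big]\le\mathbb E_\gamma e^{\frac12\gamma\cdot\mathsf A_J\gamma}=\det(1-\mathsf A_J)^{-1/2}\le e^{\operatorname{tr}\mathsf A_J}.
\]
Since $\operatorname{tr}\mathsf A_J\le T\int\operatorname{tr}\mathsf A\,dk_0/2\pi$, we may let $J\to\infty$ and apply \eqref{rate}.
\end{proof}

\subsection{Definition of $H_N$}
Let $\mathcal D_N$ be the algebraic tensor product of $\mathcal D$ with the smooth, compactly supported $N$-particle wave functions. It is a form core for $K+\Hf$. Let $j\in C_c^\infty(\R^d)$ be a radial probability density. Put $j_\sigma=\sigma^{-d}j(\cdot/\sigma)$ and $\phi_\sigma(x)=\phi(j_\sigma(x-\cdot))$. By Lemma \ref{phi}(i), each $\phi_\sigma(x_i)$ is infinitesimally form-bounded with respect to $\Hf$.

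For $\sigma'<\sigma$, the vector field $w=\nabla\Delta^{-1}(j_\sigma-j_{\sigma'})$ is smooth and odd, and it has compact support by Newton's theorem. Integration by parts gives
\[
\big|\av{\Psi,(\phi_\sigma-\phi_{\sigma'})(x_i)\Psi}\big|\le2\|\phi(w(x_i-\cdot))\Psi\|\,\|\nabla_i\Psi\| .
\]
Lemma \ref{phi}(ii), applied to a suitable multiple of $w$, gives
\[
|\phi(w(x-\cdot))|^2\le C\Big(\int\frac{|\hat w|^2}{|k|^2}\,dk\Big)\Hf+C\int\frac{|\hat w|^2\,dk}{|k|(1+a^2|k|^2)^{1/2}} .
\]
Since $|\hat w(k)|\le C|k|^{-1}\min(1,\sigma^2|k|^2)$, both integrals tend to zero with $\sigma$. For $d=3$ this uses $a>0$. The forms $\phi_\sigma(x_i)$ therefore converge in norm relative to $K+\Hf+1$. Their limit is, by definition, $\phi(x_i)$. It is again infinitesimally form-bounded, and the KLMN theorem defines $H_N$.

\subsection{The random walk representation}
Formula \eqref{rw} is an instance of the integration by parts formula of Brydges, Fr\"ohlich and Spencer \cite{BFS1}. Here is the derivation in our normalization. For a lattice function $s\ge0$ put
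\[
\Phi(s)=\exp\Big(-\int\big(\tfrac12(m^2+2\lambda W)s+\tfrac\lambda4s^2\big)\Big),\qquad\Phi_{xy}(s)=\int d\omega_{xy}\,\Phi(s+2\omega).
\]
The last integral converges because $\lambda>0$ and the lattice is finite. The forward equation of the walk gives $(\Delta_y+2\,\delta/\delta s(y))\Phi_{xy}=-\delta_x(y)\Phi$. Consequently
\[
\int dy\,\frac\delta{\delta\phi_y}\Big(e^{-\frac12\int|\nabla\phi|^2}\Phi_{xy}(\phi^2)\Big)=-\phi_x\,e^{-\frac12\int|\nabla\phi|^2}\Phi(\phi^2).
\]
Multiply by $e^{h\int\phi}$, or by this factor times a single field variable, and integrate by parts in $\phi$. The result is \eqref{rw}.

\end{document}
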